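# Reflection K-Matrices for the Fused Eight-Vertex Models of Arbitrary Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the invertible solutions of the boundary Yang-Baxter equation for the spin-$s$ fusion of Baxter's elliptic $R$-matrix. The result holds for every $s\ge1$, every elliptic modulus as well as the trigonometric limit, and every crossing parameter that is not a point of order at most $4s+2$. Regularity is not assumed. Up to a scalar function, each solution is the fusion of a unique spin-$\frac12$ $K$-matrix, so in the elliptic case the solutions are parametrized by $\mathbb{CP}^3$. Spin $1$ covers Fateev's 21-vertex model and the Zamolodchikov-Fateev and $sl(2|1)$ 19-vertex models. For these we give the $K$-matrices explicitly and show that the regular ones are parametrized by $SO(3,\mathbb C)$.

## 1. Introduction

An integrable vertex model is specified by a matrix $R(u)$ on $V\otimes V$ obeying the Yang-Baxter (YB) equation [1]
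$$R_{12}(u)R_{13}(u+v)R_{23}(v)=R_{23}(v)R_{13}(u+v)R_{12}(u).\tag{1.1}$$
Its integrable boundaries are described by matrices $K(u)$ on $V$ obeying the reflection equation (RE) [2, 3]
$$R_{12}(u-v)K_1(u)R_{21}(u+v)K_2(v)=K_2(v)R_{12}(u+v)K_1(u)R_{21}(u-v).\tag{1.2}$$
We identify solutions that differ by a scalar function. A solution is *invertible* if $\det K\not\equiv0$, and *regular* if it can be normalized to $K(0)=1$.

For the six- and eight-vertex models the RE was solved in [4, 5, 6]. Inami, Odake and Zhang [7] solved it for the spin-1 Zamolodchikov-Fateev (ZF) model. Lima-Santos [8] classified the regular solutions for the ZF, $sl(2|1)$, Izergin-Korepin and $osp(2|1)$ models. Vector representations of higher rank were studied in [9, 10].

For higher spin the literature gives constructions. The fusion of $R$-matrices [11, 12, 13] was extended to $K$-matrices in [14] and applied to the eight-vertex model by Zhou [15]. Quantum symmetric pairs produce trigonometric solutions in general representations [16, 17]. These constructions do not exclude further solutions. To our knowledge, no classification has been published for any fused eight-vertex model, even for spin 1, and solving the $(2s+1)^4$ component equations directly is impractical for general $s$.

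In this paper we prove that fusion produces every invertible solution. Let $N=2s\ge2$, let $\kappa$ be the modulus, and let $\Lambda$ be the lattice of zeros and poles of $\operatorname{sn}$. We assume throughout that the crossing parameter satisfies
$$j\eta\notin\Lambda,\qquad j=1,\dots,2N+2.\tag{1.3}$$
This excludes finitely many values of $\eta$ modulo $\Lambda$.

**Theorem.** *Let $R$ be the spin-$s$ matrix (2.3), and assume (1.3). The invertible meromorphic solutions of (1.2) are exactly the fused matrices $K_c$ of (2.6) with $c\in\mathbb{CP}^3$ and $\det k_c\not\equiv0$, where $k_c$ is given by (2.4). Distinct points $c$ give distinct solutions. For $\kappa\ne0$ every $c$ occurs. For $\kappa=0$ only the two points $c_0=c_3=c_1^2+c_2^2=0$ are omitted.*

The proof borrows four ideas:

- the view of $K$ as an intertwiner [3, 16, 17];
- the recovery of an intertwiner from an equality of traces, used by Pozsgay, Piroli and Vernier [18];
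- the tridiagonal determinants of the fusion hierarchy [19];
- the boundary crossing relation of Ghoshal and Zamolodchikov [20].

What is new is their use to run the fusion procedure backwards.

Section 2 defines the models and Section 3 proves the theorem. Sections 4 and 5 treat the spin-1 models, and Section 6 gives their boundary terms. Two appendices verify the properties of fusion that we use.

## 2. The Fused Vertex Models

Let $\kappa\in\mathbb C$, $\kappa^2\neq1$, and let $\theta$ be the Weierstrass sigma function of $\Lambda$. For $\kappa=0$ we have $\Lambda=\pi\mathbb Z$ and take $\theta=\operatorname{sn}=\sin$.

We call a meromorphic function *elliptic* if it is $\Lambda$-periodic and, when $\kappa=0$, bounded as $|\mathrm{Im}\,u|\to\infty$. An entire elliptic function is constant. The ratio $\prod_i\theta(u-a_i)/\theta(u-b_i)$ is elliptic if $\sum a_i=\sum b_i$. *Generic* means outside a countable set, and $\doteq$ denotes equality up to a nonzero constant.

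Put $U=\mathbb C^2$. Baxter's matrix is
$$r(u)=\frac{\theta(u+\eta/2)}{w_1+w_2}\begin{pmatrix}w_1&0&0&w_4\\0&w_2&w_3&0\\0&w_3&w_2&0\\w_4&0&0&w_1\end{pmatrix},\tag{2.1}$$
where $w_1=\operatorname{sn}(u+\eta)$, $w_2=\operatorname{sn}u$, $w_3=\operatorname{sn}\eta$ and $w_4=\kappa w_1w_2w_3$. We write $P$ for the permutation and set $\check r=Pr$. The singlet in $U\otimes U$ is $\varepsilon$, and its transpose is $\varepsilon^*$.

Let $V_m\subset U^{\otimes m}$ be the symmetric tensors, and set
$$V=V_N,\qquad \alpha=\tfrac12(N+1)\eta,\qquad \xi_j=j\eta-\alpha .$$
The Lax operator and the spin-$s$ $R$-matrix are
$$L(u)=\frac{r_{01}(u+\xi_1)\cdots r_{0N}(u+\xi_N)\big|_{U\otimes V}}{\theta(u+\xi_2)\cdots\theta(u+\xi_N)},\tag{2.2}$$
$$R(u)=L_1(u+\xi_1)\cdots L_N(u+\xi_N)\big|_{V\otimes V}.\tag{2.3}$$
Here $L_i$ acts on the $i$-th copy of $U$ and on a common copy of $V$. Appendix A gives the following properties.

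**(P1)** $L$ is entire. The ratio $L(u)/\theta(u+\eta/2)$ is elliptic, except that a shift by $\omega\in\Lambda$ conjugates it by a Pauli matrix (or the identity) $\sigma_\omega$ acting on $U$. This matrix depends only on $\omega$ modulo $2\Lambda$.

**(P2)** $L(u)L(-u)\doteq\theta(u+\alpha)\theta(u-\alpha)$, and $\ker L(-\alpha)=V_{N+1}$. In particular $L(-\alpha)$ has rank $N$.

**(P3)** $\varepsilon^*_{12}L_1(u)L_2(u+\eta)=\Delta(u)\varepsilon^*_{12}$, where $\Delta(u)\doteq\theta(u+\eta+\alpha)\theta(u+\eta-\alpha)$. Hence the partial transpose of $L(u)$ in $U$ is invertible when $\Delta(u)\ne0$.

**(P4)** $L_1(-\alpha)L_2(\eta-\alpha)\cdots L_{N+1}(N\eta-\alpha)$ vanishes on $V_{N+1}\otimes V$.

**(P5)** $R_{21}=R_{12}$ and $R(0)\doteq P$. For generic $u$, the matrix elements of $PR(u)$ with respect to the second factor span $\operatorname{End}V$.

The spin-$\frac12$ solution of Inami and Konno [5, Eq. (29)], together with its limits, can be written as
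$$k_c(u)=\sum_{a=0}^3c_af_a(u)\sigma_a,\tag{2.4}$$
$$f_0=1,\quad f_1=\frac{\operatorname{sn}u}{1+\kappa\operatorname{sn}^2u},\quad f_2=\frac{\operatorname{sn}u}{1-\kappa\operatorname{sn}^2u},\quad f_3=\frac{\operatorname{sn}u}{\operatorname{cn}u\operatorname{dn}u},$$
with $\sigma_0=1$. It solves the RE of $r$ for every $c$. It also satisfies $k_c(u)k_c(-u)=\det k_c(u)$ and $k_c(u+\omega)=\sigma_\omega k_c(u)\sigma_\omega$.

The vectors $(\sigma_a\otimes1)\varepsilon$ are eigenvectors of $\check r(u)$. By Appendix B their eigenvalues obey
$$\frac{\lambda_a(2x+\eta)}{\lambda_0(2x+\eta)}=\frac{f_a(-x-\eta)}{f_a(x)}.\tag{2.5}$$

With $x_j=u+\xi_j$, the fused $K$-matrix [14, 15] is
$$K_c(u)=B_1B_2\cdots B_N\big|_V,\qquad B_j=\check r_{j-1,j}(x_1+x_j)\cdots\check r_{12}(x_{j-1}+x_j)\,k_c(x_j),\tag{2.6}$$
where $k_c$ always acts on the first factor. It solves (1.2), as recalled in Appendix B.

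## 3. General Solutions

Let $K$ be an invertible meromorphic solution of (1.2). We first pass from one line of spin $s$ to a pair of lines of spin $\frac12$. We then isolate a single line, determine its reflection matrix, and recover $K$ by fusion.

### 3.1 Boundary modules

Write $X=U(x_1)\otimes\cdots\otimes U(x_m)$ for the space $U^{\otimes m}$ equipped with
$$\mathcal K_X(u)=L_m(u-x_m)\cdots L_1(u-x_1)\,K(u)\,L_1(u+x_1)\cdots L_m(u+x_m).\tag{3.1}$$
The matrix elements of $\mathcal K_X(u)$ with respect to $V$, for all $u$ at which $K$ is finite, are operators on $X$. The words submodule, irreducible and intertwiner refer to these operators. For $m=0$ we have $X=\mathbb C$ and $\mathcal K_X=K$.

Four rules hold with any matrix in place of $K$.

**(M1)** Submodules and intertwiners remain so when a factor $U(y)$ is added on the right.

**(M2)** By the YB equation, $\check r_{j,j+1}(x_j-x_{j+1})$ is an intertwiner that exchanges $x_j$ and $x_{j+1}$.

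**(M3)** Since $\check r(-\eta)\doteq\varepsilon\varepsilon^*$, the tensors symmetric in consecutive factors with rapidities $y,y+\eta,y+2\eta,\dots$ form a submodule. The rapidities $x+\xi_1,\dots,x+\xi_N$ give a module $V(x)$ with
$$\mathcal K_{V(x)}(u)=R(u-x)K_2(u)R(u+x).$$

**(M4)** Contraction with $\varepsilon^*$ removes an adjacent pair $U(y)\otimes U(y+\eta)$, and $\varepsilon$ inserts a pair $U(y+\eta)\otimes U(y)$. By (P3) and (M2), both maps are intertwiners once $\mathcal K$ of the shorter module is multiplied by
$$\delta_y(u)=\Delta(u+y)\Delta(u-y-\eta)\doteq\prod_\pm\theta(u+y+\eta\pm\alpha)\,\theta(u-y\pm\alpha).\tag{3.2}$$
Note that $\delta_y=\delta_{-y-\eta}$.

In this language the RE says that $K(x):V(-x)\to V(x)$ is an intertwiner. We will construct a nonzero $k\in\operatorname{End}U$ and a matrix function $\tilde K$ on $V$ such that
$$L(u-x)K(u)L(u+x)\,k=k\,L(u+x)\tilde K(u)L(u-x).\tag{3.3}$$
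This equation is equivalent to the statement
$$(k\otimes1)\varepsilon\ \text{ spans a submodule of }U(x)\otimes U(-x-\eta)\text{ on which }\mathcal K=\delta_x\tilde K.\tag{3.4}$$
To get (3.4), add $U(-x-\eta)$ on the right of (3.3) and apply the result to $\varepsilon$. For the converse, add $U(-x)$ on the right of (3.4) and contract the last two factors.

### 3.2 Irreducibility

Put $p=x+\alpha$, $q=x-\alpha$ and $W(x)=U(q)\otimes U(p)$. We show that *$V(x)$, $U(x)$ and $W(x)$ are irreducible for generic $x$.*

By (P5), $\mathcal K_{V(x)}(x)\doteq K_1(x)PR(2x)$, whose matrix elements span $\operatorname{End}V$. So $V(x)$ is irreducible, and Schur's lemma shows that $K(-x)K(x)$ is a nonzero scalar.

Next let $M$ be $\mathbb C$ or $U(q)$. We claim that
$$M\otimes V(y-\xi_1)\text{ irreducible}\ \Longrightarrow\ \dim S<\dim M\ \text{ for every proper submodule }S\subset M\otimes U(y).\tag{3.5}$$
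Both $M\otimes V(y-\xi_1)$ and $S\otimes V_{N-1}$ are submodules of $M\otimes U(y)\otimes V_{N-1}$. The first contains all vectors $m\otimes e^{\otimes N}$, so it is not contained in the second. Their intersection is therefore zero, and
$$N\dim S+(N+1)\dim M\le2N\dim M .$$
This proves (3.5). Taking $M=\mathbb C$ shows that $U(y)$ is irreducible for generic $y$.

Now take $M=U(q)$ and $z=p-\xi_1$. At $u=z$ and $u=-z$, the matrix elements of $\mathcal K_{M\otimes V(z)}(u)$ span, respectively,
$$\mathcal K_M(z)\,(1\otimes\operatorname{End}V)\qquad\text{and}\qquad(1\otimes\operatorname{End}V)\,\mathcal K_M(-z).$$
By (P2), $\mathcal K_M(-z)\mathcal K_M(z)$ is a scalar. It is nonzero because $z+q$ is generic, $z-q-\alpha=N\eta$ and $z-q+\alpha=(2N+1)\eta$. The algebra generated thus contains $1\otimes\operatorname{End}V$.

Every submodule then has the form $M'\otimes V$. The subspace $M'$ is a submodule of $M$, since the factors $R(u\pm z)$ do not act on $M$. Hence $M\otimes V(z)$ is irreducible. By (3.5), a nonzero proper submodule $S$ of $W(x)$ must be a line.

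Suppose that such a line exists. Adding $U(p+\eta)$ and contracting gives a nonzero $\varphi\in\operatorname{End}U$ with
$$\varphi\,L(u-p-\eta)\,\mathcal K_S(u)\,L(u+p+\eta)=\delta_p(u)\,\mathcal K_{U(q)}(u)\,\varphi .$$
The map $\varphi$ is invertible because $U(q)$ is irreducible. At $u_0=p+\eta-\alpha$ we have $u_0-q=\alpha+\eta$, so $\mathcal K_{U(q)}(u_0)$ is invertible by (P2) and (1.3). Therefore
$$1\otimes\mathcal K_S(u)=\delta_p(u)\,L(u-p-\eta)^{-1}A(u),$$
with $A$ holomorphic and invertible at $u_0$.

Compare the leading Laurent coefficients at $u_0$. On the right the image lies in $\ker L(-\alpha)=V_{N+1}$. On the left it is $U\otimes V'$ for some $V'\ne0$. No such subspace consists of symmetric tensors, so $W(x)$ is irreducible.

### 3.3 From spin $s$ to a pair of spins $\frac12$

We now prove that *$W(-x)$ and $W(x)$ are isomorphic for generic $x$.*

Fix $n\ge1$ and points $u_1,\dots,u_n$ in general position. For a module $X$ built by the rules above, define an operator $t_X$ on $(\operatorname{End}V)^{\otimes n}$ by
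$$t_X(A_1\otimes\cdots\otimes A_n)=\operatorname{tr}_X\,\mathcal K_X^{A_1}(u_1)\cdots\mathcal K_X^{A_n}(u_n).$$
The $i$-th factor is (3.1) with $A_i$ in place of $K$, and it acts on $X$ and the $i$-th copy of $V$. Put $\mathbf K=K(u_1)\otimes\cdots\otimes K(u_n)$. The components of $t_X\mathbf K$ are the traces on $X$ of products of $n$ matrix elements of $\mathcal K_X$.

Write $t(x)=t_{U(x)}$. From (3.1) we have $t_{X\otimes U(y)}=t(y)t_X$, and by (M2) the operators $t(x)$ commute.

Let $y_j=y_0+j\eta$, and let $T[a,b]$ be $t_X$ for the symmetric tensors in $U(y_a)\otimes\cdots\otimes U(y_b)$. Contracting the last two factors maps $V_{m-1}\otimes U$ onto $V_{m-2}$ with kernel $V_m$. Thus
$$T[a,b]=T[a,b-1]\,t(y_b)-d(y_{b-1})\,T[a,b-2],\qquad d(y)=\prod_i\delta_y(u_i).\tag{3.6}$$
So $T[a,b]$ is a tridiagonal determinant.

Let $\bar T[a,b]$ be the same determinant with $\bar t(y)=t(-y)$ in place of $t(y)$. Since $d(y)=d(-y-\eta)$, it is the operator attached to the rapidities $-y_b,\dots,-y_a$.

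We work in the commutative algebra generated by the $t(x)$, modulo the annihilator of $\mathbf K$. The isomorphism $V(-x)\cong V(x)$ gives
$$T[a,a+N-1]=\bar T[a,a+N-1]\tag{3.7}$$
for generic $y_0$, and hence for all $y_0$.

Choose $y_j=u_i+\xi_j$. By (3.2) and (1.3), $d(y_0)=d(y_{N+1})=0$, while $d(y_1),\dots,d(y_N)$ are nonzero. Property (P4) gives $T[1,N+1]=0$ when applied to the left product of $L$'s at site $i$, and $\bar T[1,N+1]=0$ when applied to the right product. The determinant identity
$$T[1,N]\,T[2,N+1]-T[1,N+1]\,T[2,N]=d(y_1)\cdots d(y_N)$$
then shows that $T[1,N]$ and $T[2,N+1]$ are invertible.

Expanding $T[1,N+1]=0$ at its two ends gives
$$t(y_{N+1})T[1,N]=d(y_N)T[1,N-1],\qquad t(y_1)T[2,N+1]=d(y_1)T[3,N+1].$$
Multiply these by $t(y_0)$ and $t(y_{N+2})$ respectively, and use $d(y_0)=d(y_{N+1})=0$. We find
$$t(y_0)t(y_{N+1})=d(y_N)\frac{T[0,N-1]}{T[1,N]},\qquad t(y_1)t(y_{N+2})=d(y_1)\frac{T[3,N+2]}{T[2,N+1]}.\tag{3.8}$$

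The same formulas hold with bars, and every determinant in them has size $N$. By (3.7), the function
$$F(x)=t(x+\alpha)t(x-\alpha)-t(-x+\alpha)t(-x-\alpha)$$
vanishes at $x=u_i$ and $x=u_i+\eta$. It is odd, so it also vanishes at the opposite points. By (P1),
$$F(x)\Big/\prod_i\theta(x-u_i)\theta(x+u_i)\theta(x-u_i-\eta)\theta(x+u_i+\eta)$$
is entire and elliptic. An odd constant is zero, so $F=0$.

This holds for every $n$ and, by continuity, for all $u_i$. The irreducible modules $W(x)$ and $W(-x)$ thus have the same character, and they are isomorphic. The isomorphism $J(x)$ spans the solution space of a linear system with coefficients entire in $x$, so it may be chosen meromorphic in $x$.

### 3.4 From the pair to a single spin $\frac12$

The matrices $\check r(\pm2\alpha)$ are invertible, so we may regard $J$ as an isomorphism $U(-q)\otimes U(-p)\to U(p)\otimes U(q)$. Omitting tensor signs, consider the composition
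$$\begin{aligned}Z'=U(-q)U(q+\eta)&\xrightarrow{\ \varepsilon_{23}\ }U(-q)U(-p)U(-p-\eta)U(q+\eta)\\&\xrightarrow{\ J_{12}\ }U(p)U(q)U(-p-\eta)U(q+\eta)\\&\xrightarrow{\ \check r_{23}\ }U(p)U(-p-\eta)U(q)U(q+\eta)\\&\xrightarrow{\ \varepsilon^*_{34}\ }U(p)U(-p-\eta)=Z .\end{aligned}$$
Call it $\psi$. It is nonzero, because $\check r_{23}$ is invertible for generic $x$ and the singlets only move one index between source and target. By (M4),
$$\delta_q\,\mathcal K_Z\,\psi=\delta_p\,\psi\,\mathcal K_{Z'}.$$

Evaluate at $u_0=-p-\alpha$, where $u_0+q=-3\alpha$. There $\delta_p$ and $\delta_q$ are nonzero and $\mathcal K_{Z'}$ is invertible. This uses (1.3) for $j=1,N,N+1,2N+1,2N+2$. Hence $\mathcal K_Z(u_0)$ is invertible on $(\operatorname{Im}\psi)\otimes V$.

On the other hand, $\mathcal K_Z(u_0)$ contains the factor $L_1(-\alpha)$, so its rank is at most $2N$. Therefore $(N+1)\operatorname{rank}\psi\le2N$, and *$\psi$ has rank one*.

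The image of $\psi$ is thus a one-dimensional submodule of $Z$. Rename $p$ as $x$. By (3.4) we obtain a solution $k(x),\tilde K_x(u)$ of (3.3), meromorphic in $x$. The matrix $k(x)$ is generically invertible, since $U(x)$ is irreducible. We now show in three steps that *$\tilde K_x$ does not depend on $x$.*

**Poles.** For generic $x$, the matrix $\tilde K_x$ is holomorphic wherever $K$ is. Otherwise its leading coefficient $C$ at a pole $u$ would satisfy
$$L(u+x)(1\otimes C)L(u-x)=0.$$
At most one of these two $L$'s is singular, and we cancel the other. A singular $L$ has its argument in $\pm\alpha+\Lambda$, where $\Delta\neq0$. Transposing in $U$ and using (P3) gives $C=0$, a contradiction. Taking determinants in (3.3) also gives $\det\tilde K_x=\pm\det K$.

**Uniqueness.** For generic $x$, equation (3.3) determines $\tilde K$, and it determines $k\ne0$ up to scale. Indeed, at $u=x-\alpha$ the operator $L(u+x)\tilde K(u)L(u-x)$ has kernel exactly $V_{N+1}$, by the previous step. So if $k$ and $\hat k$ belong to two solutions, then $\hat k^{-1}k\otimes1$ preserves $V_{N+1}$. Applying it to $e^{\otimes(N+1)}$ shows that every $e\in U$ is an eigenvector of $\hat k^{-1}k$, which is therefore scalar. With (P1), uniqueness gives
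$$\tilde K_{x+\omega}=\tilde K_x,\qquad k(x+\omega)\propto\sigma_\omega k(x)\sigma_\omega\qquad(\omega\in\Lambda).\tag{3.9}$$

**Constancy.** Fix a generic $u$. By (3.4), each entry of $\delta_x(u)\tilde K_x(u)$ is an eigenvalue of a $4\times4$ matrix that is entire in $x$. The entry is thus locally bounded, and hence entire.

The zeros of $x\mapsto\delta_x(u)$ are simple. They lie at generic values of $x$, where $\tilde K_x(u)$ is finite by the first step. So $\tilde K_x(u)$ is entire in $x$.

For $\kappa=0$ the eigenvalues are $O(e^{4|\mathrm{Im}\,x|})$, which is the exact order of growth of $\delta_x$. In all cases, then, $\tilde K_x(u)$ is entire and elliptic in $x$, so it is constant. We denote it by $\tilde K(u)$.

### 3.5 The spin-$\frac12$ matrix

Write $k(x)=\sum_ag_a(x)f_a(x)\sigma_a$. Let $\rho=g_a/g_b$ be the ratio of two coefficients that do not vanish identically. We show that *$\rho$ is constant*. By (3.9) it is $\Lambda$-periodic.

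The intertwiner $\check r(2x+\eta)$ carries the line (3.4) to a line with the same property at the point $-x-\eta$. Uniqueness gives
$$\check r(2x+\eta)\,(k(x)\otimes1)\varepsilon\ \propto\ (k(-x-\eta)\otimes1)\varepsilon .$$
By (2.5), this says that $\rho(-x-\eta)=\rho(x)$.

The matrix $k(-x)^{-1}\propto\sum_ag_a(-x)f_a(x)\sigma_a$ solves (3.3) with $K$ and $\tilde K$ interchanged. It is the only solution up to scale, because $U(-x)$ is irreducible. The same argument therefore applies to $\rho(-x)$, and we obtain
$$\rho(-\eta-x)=\rho(x)=\rho(\eta-x).\tag{3.10}$$
Since $2\eta,4\eta,6\eta\notin\Lambda$, these two reflections generate a group of at least eight transformations of $\mathbb C/\Lambda$. A nonconstant $\rho$ would thus have degree at least $8$. For $\kappa=0$, degrees are taken on the cylinder compactified by $\pm i\infty$.

We bound the degree from above on $\mathbb C/2\Lambda$, a cover with $\nu=[\Lambda:2\Lambda]$ sheets. Equation (3.3) is a linear system of rank three for the four components of $k(x)$. These components are proportional to the $3\times3$ minors of three of its equations, each taken at a fixed value of $u$.

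Divide each equation by $\theta(u+\eta/2+x)\theta(u+\eta/2-x)$. By (P1), its coefficients become functions on $\mathbb C/2\Lambda$ with poles bounded by one divisor of degree $2\nu$. A ratio of minors therefore has degree at most $6\nu$. By (2.4), $f_a/f_b$ has degree at most $\nu$ there. So $\rho$ has degree at most $7$ on $\mathbb C/\Lambda$.

Hence $\rho$ is constant, and $k\propto k_c$ for some $c$ with $\det k_c\not\equiv0$.

### 3.6 Return to spin $s$

Since $k_c(-x)^{-1}\propto k_c(x)$, the matrix $k_c$ satisfies both (3.3) and its version with $K$ and $\tilde K$ interchanged. Each factor $k_c$ in (2.6) is therefore an intertwiner between a module built on $K$ and one built on $\tilde K$. Each factor $\check r$ is an intertwiner for both. Composing them gives
$$R(u-v)K_2(u)R(u+v)\,K_c(v)_1=K_c(v)_1\,R(u+v)\hat K_2(u)R(u-v),$$
where $\hat K=K$ for even $N$ and $\hat K=\tilde K$ for odd $N$.

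Set $u=v$ and use (P5). For generic $v$ we get
$$K(v)\,A\,K_c(v)=K_c(v)\,A\,\hat K(v)\qquad\text{for all }A\in\operatorname{End}V.$$
Comparing with the case $A=1$ shows that $K_c^{-1}K$ commutes with every $A$. Thus $K\propto K_c$.

Conversely, $K_c$ is an invertible solution whenever $\det k_c\not\equiv0$. By Appendix B, $K=\tilde K=K_c$ and $k=k_c$ satisfy (3.3). The uniqueness in Section 3.4 then shows that $K_c$ determines $c$.

Finally, $\det k_c=c_0^2-\sum_{a\ge1}c_a^2f_a^2$. For $\kappa\ne0$ the functions $f_1,f_2,f_3$ have disjoint sets of poles, so this never vanishes identically. For $\kappa=0$ we have $f_1=f_2=\sin$ and $f_3=\tan$, which gives the two omitted points. This proves the theorem. ∎

A solution known only near $u=0$ is also covered. By the irreducibility of $V(v)$, the matrix $K(v)$ spans the solution space of a linear system with coefficients entire in $v$. After rescaling, it therefore extends to $\mathbb C$.

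## 4. K-Matrices for the Fateev Model

For $N=2$, the matrix (2.3) is gauge equivalent to Fateev's 21-vertex $R$-matrix [21, 22]. Formula (2.6) becomes
$$K_c(u)=k_c(u-\eta/2)\,\check r(2u)\,k_c(u+\eta/2)\big|_V .$$
Use the basis $(\sigma_a\otimes1)\varepsilon$, $a=1,2,3$, and put
$$m_a=c_af_a(u-\eta/2),\qquad\tau_a=\frac{f_a(u+\eta/2)}{f_a(u-\eta/2)}.$$
By (2.5), the eigenvalues of $\check r(2u)$ are proportional to $(-1,\tau_1,\tau_2,\tau_3)$. Multiplying out the Pauli matrices gives, for $\{a,b,l\}=\{1,2,3\}$,
$$\begin{aligned}K_{aa}&=\tau_a(c_0^2-m_a^2)+\tau_b\tau_l(m_b^2+m_l^2),\\K_{ab}&=-(\tau_b+\tau_a\tau_l)(m_am_b+i\epsilon_{abl}c_0m_l).\end{aligned}\tag{4.1}$$
If $j\eta\notin\Lambda$ for $1\le j\le6$, every invertible solution has this form.

## 5. K-Matrices for the ZF and $sl(2|1)$ Models

At $N=2$ and $\kappa=0$, the matrix (2.3) is the ZF matrix of [8], after $u\to iu$, $\eta\to i\eta$ and a constant change of basis. Thus (4.1) contains the three-parameter family of [7, 8] and its reductions. It also contains every non-regular invertible solution.

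For the $sl(2|1)$ model of [8], put $S=RP^{\rm g}$, with $P^{\rm g}$ the graded permutation. The graded RE becomes the ordinary matrix equation
$$S(u-v)K_2(u)S(u+v)K_2(v)=K_2(v)S(u+v)K_2(u)S(u-v).$$
The ZF equation has the same form with $S=RP$.

Replace $\eta$ by $\eta+i\pi/2$ in the ZF weights of [8] and multiply them by $i$. In terms of the $sl(2|1)$ weights, the result is $(x_1,-x_2,x_3,-x_4,x_5,-ix_6,x_7)$. Hence
$$S^{sl(2|1)}(u;\eta)=i\,(G_-\otimes G_+)\,S^{ZF}(u;\eta+i\pi/2)\,(G_-\otimes G_+)^{-1},$$
where $G_\pm=\operatorname{diag}(1,\pm e^{-i\pi/4},1)$. Conjugation by $G_+$ therefore carries the ZF classification at $\eta+i\pi/2$ to the $sl(2|1)$ classification at $\eta$.

## 6. Boundary Integrable Hamiltonians

A regular solution contributes the term $\frac12\beta$ to the open chain Hamiltonian [3], where $\beta=dK/du|_{u=0}$ and $K(0)=1$. By the theorem, this term depends on at most three parameters for every spin, apart from an additive constant.

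For spin 1 it has a closed form. Put
$$(J_1,J_2,J_3)=(1+\kappa\operatorname{sn}^2\eta,\ 1-\kappa\operatorname{sn}^2\eta,\ \operatorname{cn}\eta\operatorname{dn}\eta),\qquad\mu_a=c_af_a(\eta/2),$$
and $\mu^2=\sum_{a\ge1}\mu_a^2$. The $J_a$ are nonzero because $2\eta\notin\Lambda$. By the duplication formulas, the logarithmic derivative of $f_af_l/f_b$ at $\eta/2$ is $2J_b/\operatorname{sn}\eta$.

The matrix (4.1) equals $-(c_0^2-\mu^2)\cdot1$ at $u=0$. Up to a multiple of the identity, its derivative there has entries
$$\frac{2J_b}{\operatorname{sn}\eta}\Big[(c_0^2+\mu^2)\delta_{ab}-2\mu_a\mu_b+2ic_0\sum_l\epsilon_{abl}\mu_l\Big].\tag{6.1}$$

If $c_0^2=\mu^2$, then at least two components of $c$ are nonzero. In that case (6.1) has a nonzero off-diagonal entry, and the solution is not regular.

Otherwise the solution is regular. The bracket divided by $c_0^2-\mu^2$ is then the matrix by which $k_c(-\eta/2)$ conjugates the Pauli matrices. Since $k_c(-\eta/2)$ runs over all of $GL(2,\mathbb C)$, the regular solutions give exactly the boundary terms
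$$\beta=-\frac{2}{\operatorname{sn}\eta}\;O\,\operatorname{diag}(J_1,J_2,J_3)+\text{const},\qquad O\in SO(3,\mathbb C).\tag{6.2}$$

For example, take $\kappa=0$ and $O=\operatorname{diag}(1,-1,-1)$. In the basis and normalization of [8], this gives $\beta_{11}=\beta_{33}=-2\coth\eta$ and $\beta_{13}\beta_{31}=4/\sinh^2\eta$, the parameters of the reduced ZF solution found there.

## 7. Conclusion

We have classified the invertible reflection matrices of the fused eight-vertex models for all spins and all moduli. They form a single three-parameter family. The ZF and $sl(2|1)$ classifications of [7, 8] correspond to the regular solutions at spin 1 and modulus zero.

The theorem does not treat solutions with $\det K\equiv0$, nor the Izergin-Korepin and $osp(2|1)$ models, which lie outside this hierarchy. It also leaves open the finitely many values of $\eta$ excluded by (1.3). We do not claim that this bound is optimal, although Appendix A of [8] lists ZF solutions that exist only for $\sinh4\eta=0$.

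## Appendix A. Properties of the Fused Weights

We use the standard identities for Baxter's matrix [1, 12]: $r_{21}=r_{12}$, $r(0)\doteq P$, $r(-\eta)\doteq1-P$, and
$$r(u)r(-u)\doteq\theta(u+\eta)\theta(u-\eta),\qquad\varepsilon^*_{12}r_{13}(u)r_{23}(u+\eta)\doteq\theta(u)\theta(u+2\eta)\,\varepsilon^*_{12}.\tag{A.1}$$
The matrix $r$ has property (P1), by the shift formulas for $\operatorname{sn}$.

By the YB equation at $-\eta$, a product $r_{01}r_{02}\cdots r_{0m}$ whose arguments increase in steps of $\eta$ preserves $U\otimes V_m$. Its restriction is unchanged if the labels $1,\dots,m$ are reversed. The restriction vanishes when two adjacent arguments are $-\eta$ and $0$, because
$$(1-P_{0j})P_{0,j+1}=P_{0,j+1}(1-P_{j,j+1}).\tag{A.2}$$

**(P1)** By (A.2), the numerator of (2.2) vanishes at the zeros of the denominator, which are simple. The ratio of $\prod_{j=1}^N\theta(u+\xi_j+\eta/2)$ to $\theta(u+\eta/2)\prod_{j=2}^N\theta(u+\xi_j)$ is elliptic. So $L$ inherits (P1) from $r$.

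**(P2), (P3)** Apply (A.1) to each of the $N$ factors, reversing the labels in $L(-u)$ for (P2). The products of $\theta$'s telescope to the stated expressions. At $u=-\alpha$ the last factor in (2.2) is $r_{0N}(-\eta)$, the other factors are invertible, and the denominator is nonzero. The kernel consists of the vectors of $U\otimes V$ that are symmetric in the factors $0$ and $N$. This space is $V_{N+1}$.

**(P4)** Regroup the numerator of $L_1(u)\cdots L_{N+1}(u+N\eta)$ as a product over the $N$ factors of $V$. At $u=-\alpha$, each group contains the adjacent arguments $-\eta,0$ and so vanishes on $V_{N+1}$. The numerator therefore vanishes to order at least $N$. The denominator vanishes to order exactly $N-1$.

**(P5)** The same regrouping gives $R_{21}=R_{12}$. The fused matrix, suitably normalized, equals $P$ at $u=0$ [13, Section 2]. In our normalization $R(0)$ is finite, and it is invertible by (P2), so $R(0)\doteq P$. This extends to all parameters satisfying (1.3) by analytic continuation.

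The transpose of $L_1\cdots L_N$ in $U^{\otimes N}$ is the product of the partial transposes of the $L_i$. By (P3) it is generically invertible. It is block triangular with $R^{t_1}$ as a diagonal block, so $R^{t_1}$ is generically invertible. This is the spanning statement.

## Appendix B. Properties of the Fused K-Matrices

Up to a common factor,
$$(\lambda_0,\lambda_1,\lambda_2,\lambda_3)=(w_3-w_2,\ w_1-w_4,\ w_1+w_4,\ w_3+w_2).$$
Put $y=x+\eta$ and $D=1-\kappa^2\operatorname{sn}^2x\operatorname{sn}^2y$. At $u=x+y$ the addition formulas give
$$D(w_3-w_2)=-2\operatorname{sn}x\operatorname{cn}y\operatorname{dn}y,\qquad D(w_3+w_2)=2\operatorname{sn}y\operatorname{cn}x\operatorname{dn}x,$$
$$D(w_1\mp w_4)=2\operatorname{sn}y\operatorname{cn}y\operatorname{dn}y\;\frac{1\pm\kappa\operatorname{sn}^2x}{1\pm\kappa\operatorname{sn}^2y}.$$
These imply (2.5).

We recall the fusion argument of [14, 15]. Attach $\check r$ to the exchange of two neighbouring rapidities, and $k_c$ to the sign change of the first rapidity. The YB equation and the spin-$\frac12$ RE are the braid relations of the group of signed permutations. A product along a reduced word therefore depends only on the group element.

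The product $B=B_1\cdots B_N$ is a reduced word taking $(-x_N,\dots,-x_1)$ to $(x_1,\dots,x_N)$. Two neighbouring lines may be exchanged before or after the reflection, so
$$\check r_{N-j,N-j+1}(-\eta)\,B=B'\,\check r_{j,j+1}(-\eta),$$
where $B'$ is $B$ with those two rapidities exchanged. Hence $B$ preserves $V$.

For $2N$ lines, the two sides of (1.2) with $K=K_c$ come from reduced words of one element. For $N+1$ lines, the same is true of (3.3) with $K=\tilde K=K_c$ and $k=k_c$. The normalizing factors agree on the two sides, so both equations hold.

## References

1. R. J. Baxter, *Exactly Solved Models in Statistical Mechanics*, Academic Press (1982).
2. I. V. Cherednik, Theor. Math. Phys. 61 (1984) 977.
3. E. K. Sklyanin, J. Phys. A 21 (1988) 2375.
4. H. J. de Vega and A. González-Ruiz, arXiv:hep-th/9306089.
5. T. Inami and H. Konno, arXiv:hep-th/9409138.
6. C.-X. Liu, G.-X. Ju, S.-K. Wang and K. Wu, arXiv:hep-th/9808083.
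7. T. Inami, S. Odake and Y.-Z. Zhang, arXiv:hep-th/9601049.
8. A. Lima-Santos, *Reflection K-matrices for 19-vertex models*, arXiv:solv-int/9906003.
9. R. Malara and A. Lima-Santos, arXiv:nlin/0412058.
10. V. Regelskis and B. Vlaar, arXiv:1602.08471; J. Phys. A 51 (2018) 345204.
11. P. P. Kulish, N. Yu. Reshetikhin and E. K. Sklyanin, Lett. Math. Phys. 5 (1981) 393.
12. E. Date, M. Jimbo, T. Miwa and M. Okado, Lett. Math. Phys. 12 (1986) 209.
13. T. Takebe, arXiv:q-alg/9604012.
14. L. Mezincescu and R. I. Nepomechie, J. Phys. A 25 (1992) 2533.
15. Y.-K. Zhou, arXiv:hep-th/9510095.
16. G. W. Delius and R. I. Nepomechie, J. Phys. A 35 (2002) L341.
17. A. Appel and B. Vlaar, arXiv:2203.16503.
18. B. Pozsgay, L. Piroli and E. Vernier, arXiv:1812.11094.
19. A. N. Kirillov and N. Yu. Reshetikhin, J. Phys. A 20 (1987) 1565; J. M. Maillet and G. Niccoli, SciPost Phys. 10 (2021) 026.
20. S. Ghoshal and A. B. Zamolodchikov, Int. J. Mod. Phys. A 9 (1994) 3841.
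21. V. A. Fateev, Sov. J. Nucl. Phys. 33 (1981) 761.
22. H. Konno, arXiv:math/0503726.
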